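\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{The Lov\'asz Number of XOR Games and the Shannon Capacity of Their Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lov\'asz number of the graph of any two-party {\sc xor} game equals the quantum value of the game, for every input distribution. This answers a question of Chailloux, Man\v{c}inska, Scarpa and Severini. It also proves a conjecture of Ramanathan, Kay, Murta and Horodecki, and gives the Shannon capacity of the graph of every such game with no quantum advantage. We then determine how far the connection extends to arbitrary payoffs and numbers of answers. Agreement between the classical value and the basic semi-definite bound forces the independence and Lov\'asz numbers to coincide, for all games built from a given payoff table, if and only if that table consists of squared Euclidean distances. With three parties, the connection fails even for {\sc xor} games.
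\end{abstract}
\maketitle

{\em Introduction:} In a non-local game, players who cannot communicate try to give correlated answers to the questions of a referee. Their best expected score is the classical value $\omega_c$ if they share randomness, and the quantum value $\omega_q$ if they share entanglement. A gap between the two is the violation of a Bell inequality \cite{Bell,CHSH}.

Games without a gap mark the places where the quantum and classical boundaries meet. Non-local computation is the best known example \cite{NLC}. It belongs to the {\sc xor} games, in which Alice and Bob receive questions $x,y$, return bits $a,b$, and win if $a\oplus b=f(x,y)$. Ramanathan, Kay, Murta and Horodecki \cite{RKMH} characterised the {\sc xor} games with $\omega_c=\omega_q$. Later work treated larger alphabets \cite{RAM,RQSMA} and the geometry of the corresponding Bell inequalities \cite{RQSMA,ECW}.

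These games also bear on zero-error communication. Let the edges of a graph $G$ join the inputs of a channel that may be confused. With $k$ uses of the channel one can send $\alpha(G^k)$ messages without error, where $\alpha$ is the independence number and $G^k$ is the strong power. The Shannon capacity is $\Theta(G)=\sup_k\alpha(G^k)^{1/k}$ \cite{Shannon}. Writing $\Theta^*$ for its entanglement-assisted version and $\theta$ for the Lov\'asz number, one has \cite{Lovasz,Beigi,DSW}
\begin{equation}\label{eq:chain}
\alpha(G)\le\Theta(G)\le\Theta^*(G)\le\theta(G).
\end{equation}
Exact capacities are scarce, and that of the seven-cycle is still unknown \cite{BPZ}. As in \cite{RKMH}, we call $G$ class-1 if $\Theta(G)=\alpha(G)$.

Every game defines a graph $G$ with vertex weights $w$ such that \cite{CSW,AFLS,CMSS}
\begin{equation}\label{eq:csw}
\alpha(G,w)=\omega_c\le\omega_q\le\theta(G,w).
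\end{equation}
The last inequality can be strict \cite{Sadiq,CMSS}, so $\omega_c=\omega_q$ does not by itself determine a capacity. The capacity theorem of \cite{RKMH} obtains $\alpha=\theta$ for {\sc xor} games under two hypotheses: the questions are uniform, and the game matrix has leading singular vectors with entries $\pm1$. Its authors conjectured that the second hypothesis can be weakened to $\omega_c=\omega_q$. Chailloux, Man\v{c}inska, Scarpa and Severini \cite{CMSS} asked the stronger question of whether $\theta(G,w)=\omega_q$ for all {\sc xor} games. This equality is known for the CHSH game \cite{CSW}, the chained games \cite{Araujo}, and uniform games that saturate the operator norm bound on $\omega_q$ \cite{RKMH}. To our knowledge, both general problems have remained open.

In this paper we settle both, with no assumption on the distribution of questions. The proof applies to any number of answers, provided that the payoffs are squared Euclidean distances, and we show that this condition is also necessary.

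{\em Games, payoffs and graphs:} A two-party game consists of a distribution $P(x,y)$ on finitely many pairs of questions and, for each pair, a non-negative $d\times d$ table $W^{xy}$, with $d\ge2$. The answers $a,b$ earn the payoff $W^{xy}_{ab}$. In an {\sc xor} game this is $1$ if $a\oplus b=f(x,y)$ and $0$ otherwise. We then write $\Phi_{xy}=(-1)^{f(x,y)}$ and $\tilde\Phi_{xy}=P(x,y)\Phi_{xy}$.

\begin{definition}[\cite{CMSS}]
The vertices of the game graph $G$ are the events $e=(x,y,a,b)$ whose weight $w_e=P(x,y)W^{xy}_{ab}$ is positive. Two events are adjacent when some player has the same question in both but gives different answers.
\end{definition}

All vectors below are real unless stated otherwise. The weighted Lov\'asz number is
\begin{equation}\label{eq:theta}
\theta(G,w)=\max\sum_e w_e\|z_e\|^2,
\end{equation}
where the maximum runs over unit vectors $\psi$ and vectors $z_e$ such that $\ip{\psi}{z_e}=\|z_e\|^2$, and $z_e\perp z_{e'}$ for adjacent $e,e'$. This is the usual formula in terms of orthonormal representations \cite{Lovasz,CSW}, with $z_e$ the projection of $\psi$ onto the unit vector assigned to $e$. A projective quantum strategy supplies such vectors (apply the projector of $e$ to the state, and regard the space as real), which gives the last inequality in Eq.~(\ref{eq:csw}).

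A second bound on $\omega_q$ assigns vectors to each player separately. A {\em vector strategy} consists of a unit vector $\psi$ and, for every $x$ and $y$, decompositions $\psi=\sum_a u_{xa}$ and $\psi=\sum_b v_{yb}$, each into pairwise orthogonal parts. Let
\begin{equation}\label{eq:omega1}
\omega_1=\max\sum_{x,y,a,b}P(x,y)W^{xy}_{ab}\ip{u_{xa}}{v_{yb}}.
\end{equation}
This is the first level of the hierarchy of \cite{NPA}, without sign constraints on the inner products, and $\omega_q\le\omega_1$. For an {\sc xor} game, Tsirelson's theorem \cite{Tsirelson} states that
\begin{equation}\label{eq:tsirelson}
\omega_q=\frac12+\frac12\max_{\|u_x\|=\|v_y\|=1}\sum_{x,y}\tilde\Phi_{xy}\ip{u_x}{v_y}.
\end{equation}
Substituting $u_x=u_{x0}-u_{x1}$ and $v_y=v_{y0}-v_{y1}$ shows that $\omega_1=\omega_q$ for these games.

\begin{definition}
A table $W$ is Euclidean if there are points $\xi_a,\eta_b$ in a Euclidean space with $W_{ab}=\|\xi_a-\eta_b\|^2$ for all $a,b$.
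\end{definition}

Taking direct sums and multiples of the points shows that the Euclidean tables form a convex cone. It contains the non-negative constant tables.

{\em The Lov\'asz number of a game graph:} In Eq.~(\ref{eq:theta}), the vectors belonging to one pair of questions need not sum to $\psi$. We complete them to measurements for Alice and Bob. These measurements need not commute, so the missing part of $\psi$ could contribute negatively to the score. A Euclidean payoff prevents this.

\begin{thm}\label{thm:main}
If every table of a two-party game is Euclidean, then
$$
\omega_q\le\theta(G,w)\le\omega_1.
$$
In particular, $\theta(G,w)=\omega_q$ for every two-party {\sc xor} game and every distribution of questions.
\end{thm}

\begin{proof}
Let $\psi,z_e$ be feasible in Eq.~(\ref{eq:theta}), and put $z_e=0$ for events of weight zero. For fixed $x$, the subspaces
$$
\operatorname{span}\{z_{xyab}: \text{all } y,b\}
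$$
belonging to different $a$ are orthogonal. Let $A_{xa}$ be their projectors, with one of them enlarged so that they sum to the identity. Define $B_{yb}$ in the same way. (Measurements are built from spans in a similar manner in \cite{CMSS}.) Then $u_{xa}=A_{xa}\psi$ and $v_{yb}=B_{yb}\psi$ form a vector strategy.

Fix $x,y$ and drop them from the notation. Write $W_{ab}=\sum_i(\xi_{a,i}-\eta_{b,i})^2$ and set
\begin{gather*}
X_i=\sum_a\xi_{a,i}A_a,\qquad Y_i=\sum_b\eta_{b,i}B_b,\\
H=\sum_i(X_i-Y_i)^2\succeq0.
\end{gather*}
Both families of projectors are complete, so
$$
\sum_{a,b}W_{ab}A_aB_b=\sum_i\left(X_i^2-2X_iY_i+Y_i^2\right).
$$
The symmetric part of this operator is $H$. Hence $\sum_{a,b}W_{ab}\ip{u_a}{v_b}=\ip{\psi}{H\psi}$.

The vector $z_{ab}$ lies in the ranges of both $A_a$ and $B_b$, and therefore $Hz_{ab}=W_{ab}z_{ab}$. The $z_{ab}$ are pairwise orthogonal, and $\ip{\psi}{z_{ab}}=\|z_{ab}\|^2$ makes each of them orthogonal to $r=\psi-\sum_{a,b}z_{ab}$. All cross terms thus vanish, leaving
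\begin{align*}
\ip{\psi}{H\psi}&=\sum_{a,b}W_{ab}\|z_{ab}\|^2+\ip{r}{Hr}\\
&\ge\sum_{a,b}W_{ab}\|z_{ab}\|^2.
\end{align*}
Averaging over the questions gives $\theta(G,w)\le\omega_1$.

The table of an {\sc xor} game is Euclidean, with $\xi_a=\frac12(-1)^a$ and $\eta_b=-\frac12\Phi_{xy}(-1)^b$. Since $\omega_1=\omega_q$ in this case, the two bounds meet.
\end{proof}

{\em Shannon capacity without quantum advantage:} To obtain the graph of a channel, suppose that the weights are rational and choose $N>0$ such that every $Nw_e$ is an integer. Let $G_N$ contain $Nw_e$ copies of each event $e$, two copies being adjacent exactly when their events are. For a uniform {\sc xor} game with $m$ questions per party, $G_{m^2}$ is the graph studied in \cite{RKMH}.

\begin{corollary}\label{cor:capacity}
A two-party {\sc xor} game has $\alpha(G_N)=\theta(G_N)$ if and only if it has no quantum advantage. In that case
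\begin{equation}\label{eq:capacity}
\Theta(G_N)=\Theta^*(G_N)=\alpha(G_N)=N\omega_c.
\end{equation}
Eq.~(\ref{eq:capacity}) also holds for every game with Euclidean tables and $\omega_c=\omega_1$.
\end{corollary}

\begin{proof}
A maximum independent set contains all or none of the copies of an event, so $\alpha(G_N)=N\omega_c$. In Eq.~(\ref{eq:theta}) for $G_N$, all copies of an event may be given the longest of their vectors, so $\theta(G_N)=N\theta(G,w)$. Now apply Thm.~\ref{thm:main} and Eq.~(\ref{eq:chain}).
\end{proof}

The uniform case of the first statement is the conjecture of \cite{RKMH}. To give new examples, we use a standard Laplacian estimate, of the kind used to certify exactness of semi-definite relaxations \cite{ABBS}. If $E\subseteq[m]\times[m]$ has at most $\Delta$ elements in each row and column, then any vectors $u_x,v_y$ satisfy
\begin{equation}\label{eq:laplace}
\sum_{(x,y)\in E}\|u_x-v_y\|^2\le\frac{2\Delta}{m}\sum_{x,y}\|u_x-v_y\|^2.
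\end{equation}
Indeed, translate the $2m$ vectors so that they sum to zero, and let $Q$ be the sum of their squared norms. The left side is at most $2\Delta Q$, and the sum on the right equals $mQ+2\|\sum_xu_x\|^2$.

(i) Let $\Phi$ be any $m\times m$ sign matrix with at most $m/4$ negative entries in each row and column, and take uniform questions. Eq.~(\ref{eq:laplace}) gives $\sum\Phi_{xy}\|u_x-v_y\|^2\ge0$, so Eq.~(\ref{eq:tsirelson}) is maximised by making all vectors equal. There is no quantum advantage, and the capacity is the number of positive entries of $\Phi$. If the leading singular vectors have entries $\pm1$, then every optimal classical strategy saturates the operator norm and is itself a pair of singular vectors. The theorem of \cite{RKMH} therefore covers only those matrices of this family whose row and column sums are all equal.

(ii) Ref.~\cite{RKMH} also asks for patterns of input probabilities that never give a quantum advantage, without the optimal strategy being a leading singular vector. Let $K,K'$ be the $4\times4$ sign matrices whose only negative entries are at $(1,1)$ and $(2,2)$ respectively, and take
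$$
\tilde\Phi=\begin{pmatrix}pK&qK'\\qK'&pK\end{pmatrix},\qquad |p|+|q|=\frac1{32},
$$
with $p,q\in\R$. Applying (i) to each block bounds the sum in Eq.~(\ref{eq:tsirelson}) by $28(|p|+|q|)$. This is attained by signs that are constant on blocks: $(1,\operatorname{sgn}p\operatorname{sgn}q)$ for Alice and $(\operatorname{sgn}p,\operatorname{sgn}q)$ for Bob, with $\operatorname{sgn}0=1$. Thus $\omega_c=\omega_q=15/16$ throughout the family. The first three rows contribute $2|p|+4|q|$, $4|p|+2|q|$ and $4|p|+4|q|$. These are never all equal, so the singular vector condition never holds.

(iii) Any table becomes Euclidean when a large enough constant is added. To see this, write $W_{ab}=-2\ip{\xi_a}{\eta_b}$, and use one extra coordinate per player to equalise the norms. Adding a constant shifts $\omega_c$ and $\omega_1$ equally. Hence every two-party game with rational data and $\omega_c=\omega_1$ yields class-1 graphs. For unique games, whose tables are permutation matrices, the required constant is explicit:
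\begin{equation}\label{eq:unique}
(\lambda+\delta_{ab})_{a,b\in[d]}\text{ is Euclidean}\iff\lambda\ge1-\frac2d.
\end{equation}
For sufficiency, take simplex vectors with $\ip{s_a}{s_b}=\delta_{ab}-1/d$ and put $\xi_a=-\eta_a=s_a/\sqrt2$. For necessity, Eq.~(\ref{eq:laplace}) with $\Delta=1$ gives $d(1+\lambda)\le2d\lambda+2$. So a uniform unique game with $\omega_c=\omega_1$ gives a class-1 graph on taking $2d-2$ copies of each winning event and $d-2$ copies of each losing one.

The capacities of the {\sc xor} game graphs cannot be obtained from Haemers' rank bound \cite{Haemers}, or from its fractional version \cite{BukhCox}, unless $\omega_c=1$. The fractional bound is the infimum of $\rank(M)/t$ over matrices $M$, over a given field, whose $t\times t$ blocks are identities on the diagonal and vanish between distinct non-adjacent vertices. A rank factorisation $M_{ee'}=C_eD_{e'}$ gives idempotents $\Pi_e=D_eC_e$ of rank $t$, with $\Pi_e\Pi_{e'}=0$ for such pairs. Let $I$ be the maximum independent set of an optimal strategy, and $I'$ that of the strategy with all answers flipped. Let $\Pi_I,\Pi_{I'}$ be the corresponding sums of idempotents. Choose a lost pair $(x,y)$ of positive probability, and let $e$ be its winning event in which Alice answers as in the first strategy. The neighbours of $e$ in $I$ involve $y$ but not $x$, while those in $I'$ involve $x$ but not $y$. Hence $\Pi_e\Pi_I\Pi_{I'}\Pi_e=0$, and
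$$
t\le\rank(1-\Pi_I\Pi_{I'})\le2\left(\rank M-t\,\alpha(G_N)\right).
$$
The bound is therefore at least $\alpha(G_N)+\frac12$. In particular, these graphs cannot be covered by $\alpha(G_N)$ cliques.

{\em Limits of the correspondence:} We now show that the Euclidean condition cannot be relaxed. Given a non-negative $d\times d$ table $W$, call a game a {\em $W$-game} if $W^{xy}_{ab}=W_{g(a)h(b)}$ for permutations $g,h$ that may depend on $(x,y)$. The {\sc xor} games are the $W$-games of the $2\times2$ identity matrix.

\begin{thm}\label{thm:dichotomy}
The following are equivalent:
(a) $W$ is Euclidean;
(b) every $W$-game has $\theta(G,w)\le\omega_1$;
(c) every $W$-game with $\omega_c=\omega_1$ has $\alpha(G,w)=\theta(G,w)$.
\end{thm}

\begin{proof}
Thm.~\ref{thm:main} gives (a)$\Rightarrow$(b), and Eq.~(\ref{eq:csw}) gives (b)$\Rightarrow$(c). Suppose that $W$ is not Euclidean, and let $\bar W$ be its mean entry. We first find $\gamma>0$ such that every $W$-game has $\theta(G,w)\ge\bar W+\gamma$. We then construct a $W$-game with $\omega_c=\omega_1<\bar W+\gamma$, which refutes (c).

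{\em Step 1.} The cone of Euclidean tables is closed, since the points may be taken in $\R^{2d}$ with $\xi_1=0$, and are then bounded in terms of the entries. By separation, there is a real matrix $\Gamma$ with $\sum\Gamma_{ab}W_{ab}<0$ and $\sum\Gamma_{ab}(\xi_a-\eta_b)^2\ge0$ for all real numbers $\xi_a,\eta_b$. Scale it so that all $\Gamma_{ab}\le d^{-2}$, and put $\gamma=-\sum\Gamma_{ab}W_{ab}$. With $j$ the all-ones vector, the second property says that
$$
\begin{pmatrix}\operatorname{diag}(\Gamma j)&\Gamma\\ \Gamma^T&\operatorname{diag}(\Gamma^Tj)\end{pmatrix}\succeq0.
$$
This is therefore the Gram matrix of vectors $\sigma_a,\tau_b$, and expanding the norm gives $\|\sum_a\sigma_a-\sum_b\tau_b\|^2=0$. Take further vectors $z_{ab}$, orthogonal to these and to each other, with $\|z_{ab}\|^2=d^{-2}-\Gamma_{ab}$. Set
$$
u_a=\sigma_a+\sum_bz_{ab},\qquad v_b=\tau_b+\sum_az_{ab},
$$
and $\psi=\sum_au_a=\sum_bv_b$. Then
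\begin{equation}\label{eq:gram}
\begin{gathered}
\ip{u_a}{u_{a'}}=\delta_{aa'}/d,\qquad\ip{v_b}{v_{b'}}=\delta_{bb'}/d,\\
\ip{u_a}{v_b}=1/d^2.
\end{gathered}
\end{equation}
Thus $\psi$ is a unit vector, and $\ip{\psi}{z_{ab}}=\|z_{ab}\|^2$. The space splits orthogonally as $\R\psi\oplus S\oplus T\oplus R$, where $S$ is spanned by the $u_a-\psi/d$ and $T$ by the $v_b-\psi/d$.

Given any $W$-game, form the orthogonal sum of $\R\psi$ with copies $S_x$, $T_y$ and $R_{xy}$ of these spaces. Let $u_{xa}$ be the copy of $u_a$ in $\R\psi\oplus S_x$, and define $v_{yb}$ likewise. If $g,h$ are the permutations at $(x,y)$, then by Eq.~(\ref{eq:gram}) there is an isometry $J_{xy}$ with
$$
J_{xy}u_{g(a)}=u_{xa},\quad J_{xy}v_{h(b)}=v_{yb},\quad J_{xy}R=R_{xy}.
$$
It fixes $\psi$. Put $z_{xyab}=J_{xy}z_{g(a)h(b)}$.

These vectors are feasible in Eq.~(\ref{eq:theta}). Those with the same $(x,y)$ are orthogonal. For $y\ne y'$, the inner product of $z_{xyab}$ and $z_{xy'a'b'}$ involves only their components in $\R\psi\oplus S_x$. That space has the orthogonal basis $\{u_{xc}\}_c$, and $z_{xyab}\perp u_{xc}$ for $c\ne a$. The two components are thus multiples of $u_{xa}$ and $u_{xa'}$, and are orthogonal if $a\ne a'$. The same argument applies to Bob. Consequently
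$$
\theta(G,w)\ge\sum_{a,b}W_{ab}(d^{-2}-\Gamma_{ab})=\bar W+\gamma.
$$

{\em Step 2.} We plant a slightly favoured classical strategy in a pseudorandom game. A non-negative table of the form $r_a+c_b$ is Euclidean: one may take $r_a,c_b\ge0$ and place the points on two perpendicular axes. So $W$ is not of this form. Subtracting its row and column means and adding back $\bar W$ leaves a non-zero table with zero sum. After relabelling, its $(1,1)$ entry is positive. Let $\phi(1)=1$ and $\phi(a)=-1/(d-1)$ for $a\ne1$. The quantity
$$
\kappa=d^{-2}\sum_{a,b}\phi(a)\phi(b)W_{ab}
$$
is a positive multiple of that entry. Fix a rational $\varepsilon\in(0,1)$ with $\varepsilon\kappa<\gamma$.

List all pairs of permutations as $(g_c,h_c)$, $c\in\Z_L$, where $L=(d!)^2$. Define
\begin{align*}
\mu(c)&=1+\varepsilon\,\phi(g_c(1))\,\phi(h_c(1)),\\
F(c)_{ab}&=\mu(c)\,W_{g_c(a)h_c(b)}.
\end{align*}
The function $\mu$ is positive and has mean $1$. Expand $F(c)=\sum_{k\in\Z_L}\zeta^{kc}F_k$, where $\zeta=e^{2\pi i/L}$. For a uniform permutation $g$ and any function $\chi$,
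$$
\E_g\,\phi(g(1))\chi(g(a))=\frac{\phi(a)}{d}\sum_{a'}\phi(a')\chi(a').
$$
This is immediate for $a=1$. The other $d-1$ values of the left side are equal, and all $d$ sum to zero. It follows that $(F_0)_{ab}=\bar W+\varepsilon\kappa\,\phi(a)\phi(b)$.

The questions of our game are $x=(x_0,x')$ and $y=(y_0,y')$ in $\Z_L\times\Z_L^n$, so each party has $m=L^{n+1}$ of them. Put
$$
c(x,y)=x_0+y_0+x'\cdot y'.
$$
With $c=c(x,y)$, the pair $(x,y)$ has probability $\mu(c)/m^2$ and uses the permutations $(g_c,h_c)$. For $k\ne0$, the matrix $Z_k=(\zeta^{kc(x,y)}/m)_{x,y}$ has zero row and column sums. It is the tensor product of a rank-one matrix of norm $1$ with $n$ copies of $(\zeta^{kst}/L)_{s,t\in\Z_L}$, which has squared norm $\gcd(k,L)/L\le\frac12$. Hence $\|Z_k\|\le2^{-n/2}$.

Consider any vector strategy, and let a bar denote the uniform average over questions. Set
$$
U_x=\sum_a\phi(a)u_{xa},\qquad\delta_A=\E_x\sum_a\|u_{xa}-\bar u_a\|^2,
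$$
and define $V_y,\delta_B$ similarly. The term $F_0$ contributes $\bar W+\varepsilon\kappa\ip{\bar U}{\bar V}$ to the score. In every other term, the zero row and column sums allow us to subtract the averages $\bar u_a,\bar v_b$ from the vectors. The score is therefore at most
\begin{equation}\label{eq:score}
\bar W+\varepsilon\kappa\ip{\bar U}{\bar V}+C\,2^{-n/2}\sqrt{\delta_A\delta_B},
\end{equation}
where $C=\sum_{k\ne0}\|F_k\|$ does not depend on $n$.

We claim that $\delta_A\le3(1-\|\bar U\|^2)$. For $d=2$, the vectors $U_x$ have unit length and $u_{xa}=\frac12(\psi\pm U_x)$, so $\delta_A=\frac12(1-\|\bar U\|^2)$. For $d\ge3$, let $\ell=\E_x\sum_{a\ne1}\|u_{xa}\|^2$. The variance $\delta_A$ is at most the mean squared distance from $(\psi,0,\dots,0)$, which is $2\ell$. Also $\|\bar U\|^2\le\E_x\|U_x\|^2\le1-\frac34\ell$, and the claim follows. The same bound holds for Bob, so
$$
\ip{\bar U}{\bar V}\le\frac{\|\bar U\|^2+\|\bar V\|^2}{2}\le1-\frac{\delta_A+\delta_B}{6}.
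$$
Choose $n$ with $C2^{-n/2}\le\varepsilon\kappa/3$. Then (\ref{eq:score}) is at most $\bar W+\varepsilon\kappa$, which is exactly the score of always answering $a=b=1$. We conclude that
$$
\omega_c=\omega_q=\omega_1=\bar W+\varepsilon\kappa<\theta(G,w).\qedhere
$$
\end{proof}

By Eq.~(\ref{eq:unique}), the analogue of the conjecture of \cite{RKMH} is false for unique games with any number $d\ge3$ of answers. Moreover, the ratio $(d-2):(2d-2)$ of losing to winning copies in example (iii) is the smallest that guarantees $\alpha=\theta$ for all distributions of questions.

The restriction to two parties is needed as well. Define the graph of a three-party game by the same rule, and consider the {\sc xor} game with question triples
$$
133,\quad213,\quad221,\quad122,\quad312,\quad331.
$$
The first five have probability $5/26$ each and require even parity. The last has probability $1/26$ and requires odd parity. For a quantum strategy with state $\psi$, let $O_i$ be the product of the three $\pm1$ observables of the $i$th triple. The probability of odd parity is $p_i=\frac14\|O_i\psi-\psi\|^2$. The players' question strings are $122133$, $312213$ and $331221$, and each cancels completely on repeatedly deleting equal neighbours. This is a refutation in the sense of \cite{BHKN}, and it gives $O_6=O_1\cdots O_5$. The triangle and Cauchy--Schwarz inequalities then yield $p_6\le5\sum_{i\le5}p_i$. Hence $\omega_q\le25/26$, which is attained by always answering $0$.

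On the other hand, the nine questions form a $3\times3$ square whose rows are the odd-numbered triples and whose columns are the even-numbered ones. The Mermin--Peres observables \cite{Mermin,Peres} commute within each row and column and satisfy all six parity conditions. Applying their joint spectral projectors to any unit vector gives a solution of Eq.~(\ref{eq:theta}) with value $1$. This game therefore has no quantum advantage, although $\alpha(G,w)<\theta(G,w)$.

{\em Conclusions:} The independence and Lov\'asz numbers of a two-party {\sc xor} game graph are exactly the classical and quantum values of the game. Absence of quantum advantage is thus enough to determine the Shannon capacity, with or without entanglement, and both hypotheses of the capacity theorem of \cite{RKMH} can be dropped. The underlying reason is that the payoff is a squared distance, and Thm.~\ref{thm:dichotomy} shows that no other payoff table has the same property.

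Our converse statements concern the equality $\alpha=\theta$. We have not shown that a quantum advantage forces $\Theta>\alpha$, and for {\sc xor} games with an advantage we obtain only $N\omega_c\le\Theta(G_N)\le\Theta^*(G_N)\le N\omega_q$. Since $\Theta^*$ is now known to fall below $\theta$ for some graphs \cite{Li}, it would be interesting to decide whether an {\sc xor} game with a quantum advantage can nevertheless have a class-1 graph.

\end{document}
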